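# Horizontal gradient bounds for sub-Riemannian heat semigroups with asymptotically sharp constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baudoin proved a gradient bound for the heat semigroup on sub-Riemannian manifolds with transverse symmetries, with a vertical gradient on the right-hand side. He asked how purely horizontal bounds are related to geometric quantities. We remove the vertical gradient from the right-hand side, keep it on the left, and express the constant through the horizontal rank and one torsion ratio. For negative Ricci lower bounds, the exponential rate is the Riemannian one. On H-type foliations, which include Sasakian manifolds and H-type groups, the constant is bounded by an absolute constant and tends to 1 as the dimension grows. In particular, the best constant in the H.-Q. Li inequality on the Heisenberg group of dimension $n+1$ is $1+O(n^{-1}\log n)$. This rate is sharp up to the logarithm.

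## 1. Introduction

### 1.1 Setting

Let $(M,g)$ be a complete connected Riemannian manifold carrying a foliation with totally geodesic leaves, for which $g$ is bundle-like. Write $TM=\mathcal H\oplus\mathcal V$, where $\mathcal V$ is tangent to the leaves and has rank $m\ge1$, and $\mathcal H=\mathcal V^\perp$ has rank $n$.

Let $\mathrm{Tor}$ and $\mathrm{Ric}_{\mathcal H}$ be the torsion and the horizontal Ricci tensor of the Bott connection. For $Z\in\mathcal V$, define the skew-symmetric map $J_Z$ of $\mathcal H$ by $\langle J_ZX,Y\rangle=\langle Z,\mathrm{Tor}(X,Y)\rangle$. We assume the Yang–Mills condition, that the horizontal divergence of $\mathrm{Tor}$ vanishes. We also assume
$$
\mathrm{Ric}_{\mathcal H}\ge -K,\qquad \sum_{a=1}^m J_{Z_a}^*J_{Z_a}\le\kappa,\qquad \tfrac14\|J_Z\|_{HS}^2\ge\rho|Z|^2. \tag{H}
$$
Here $(Z_a)$ is an orthonormal vertical frame, $K\in\mathbb R$, and $\kappa,\rho>0$.

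This is the setting of [BKW], which extends that of manifolds with transverse symmetries. The first two bounds are the standing assumptions of [B, §4]. The third is the uniform bracket-generating condition of [B, §4.4].

Write $\nabla f$ and $\nabla^Vf$ for the horizontal and vertical gradients, and put
$$|df|_\nu^2=|\nabla f|^2+\nu|\nabla^Vf|^2 .$$
Let $L$ be the sub-Laplacian and $P_t=e^{tL}$. Let $p_t(x,y)$ be the heat kernel with respect to the Riemannian volume $\mu$.

### 1.2 Known results

Baudoin [B] obtained a stochastic representation of $dP_t$. In our normalization, and for $K\ge0$, he deduced
$$
|dP_tf|_\nu\le e^{(K+\kappa/\nu)t}\,P_t|df|_\nu,\qquad \nu>0. \tag{1.1}
$$
See [BKW, GT] for extensions. The bound degenerates as $\nu\to0$. In the introduction of [B], Baudoin asks for a connection between natural geometric quantities and bounds involving only the horizontal gradient.

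The strongest bound of that type is the H.-Q. Li inequality
$$
|\nabla P_tf|\le C\,P_t|\nabla f| . \tag{1.2}
$$
After the $L^p$ version of Driver and Melcher [DM], it was proved on the Heisenberg group [L, BBBC], on H-type groups [E, HL], and on further step-two groups [Z, MZ].

The most general result is due to Baudoin and Yang [BY, Theorem B]. They show that a Li–Yau inequality $|\nabla\log p_t|^2\le a\,\partial_t\log p_t+\Lambda+A/t$ implies
$$|\nabla P_tf|\le Ce^{C\Lambda t}P_t|\nabla f|,\qquad C=C(A,a).$$
This covers the present setting and all Carnot groups. The constant $C$ depends on the dimension through $A$, in a way that the theorem does not quantify, and it also enters the exponent. On compact manifolds they obtain $Ce^{-\lambda_1t}$, with $C$ depending on the manifold.

Dimension-independent inequalities are known on spaces obtained from fixed models by products and quotients [GL, BGS, Z]. That method reproduces the constant of the model. On H-type groups, the best constant in (1.2) is known to exceed 1 [DM, E].

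### 1.3 New results

Put
$$
\theta=\frac\kappa\rho,\qquad \gamma=\min\Big\{\frac12,\frac{\theta}{2+\theta}\Big\},\qquad
K_*=\begin{cases}K,&K\ge0,\\(1-2\gamma)K,&K<0.\end{cases}
$$

**Theorem 1.** *There is an absolute constant $c$ such that, in the setting of §1.1, for all $f\in C_c^\infty(M)$ and $t>0$,*
$$
\Big(|\nabla P_tf|^2+2\rho\int_0^te^{2Ks}ds\;|\nabla^VP_tf|^2\Big)^{1/2}\le C\,e^{K_*t}\,P_t|\nabla f|,
\qquad C=\big(n\,(\theta+\theta^{-1})^{c}\big)^{\gamma}.
$$

So the dimension enters with exponent at most $\min\{1,\theta\}/2$, and it does not enter the exponential rate.

A foliation is of *H-type* if $J_Z^*J_Z=|Z|^2\,\mathrm{Id}$. Examples are Sasakian, K-contact and 3-Sasakian manifolds, twistor spaces and H-type groups [BGRV]. For a Carnot group $G$, let $C_G$ be the best constant in (1.2).

**Corollary 2.** *There is an absolute constant $c'$ with the following properties.*

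*(a) On a complete H-type foliation with $\mathrm{Ric}_{\mathcal H}\ge-K$, Theorem 1 holds with $C\le1+c'\,m\log n/n$. Since $m\le 2\log_2n+1$, this bound is at most an absolute constant, and it tends to 1 as $n\to\infty$.*

*(b) On every H-type group,*
$$\sqrt{1+\frac{8m}{5n}}\le C_G\le1+c'\,\frac{m\log n}{n}.$$

*(c) Every step-two Carnot group of rank $n$ has $C_G\le n^{c'}$. The free one has $C_G\ge\sqrt{(4n+1)/5}$.*

We also obtain horizontal versions of the derivative formula and the logarithmic Sobolev inequalities of [B].

**Corollary 3.** *Let $C$ be as in Theorem 1.*

*(a) For $t>0$ and $v\in\mathcal H_x$, there is a measurable horizontal vector field $Y$ with $|Y|\le Ce^{K_*t}|v|$ such that $dP_tf(v)=P_t(Yf)(x)$ for all $f\in C_c^\infty(M)$.*

*(b) For $f\in C_c^\infty(M)$,*
$$P_t(f^2\log f^2)-P_tf^2\log P_tf^2\le4C^2\int_0^te^{2K_*s}ds\;P_t|\nabla f|^2 .$$

*(c) If $K<0$ and $\theta<2$, the normalized volume $\bar\mu$ satisfies*
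$$\mathrm{Ent}_{\bar\mu}(f^2)\le \frac{2C^2}{|K|}\,\frac{2+\theta}{2-\theta}\int|\nabla f|^2d\bar\mu .$$

On Sasakian manifolds $\theta=4/n$. There, (c) is the Bakry–Émery criterion, with the horizontal gradient alone, up to a factor $1+O(n^{-1}\log n)$.

The existence of some horizontal bound is due to [BY]. What is new here is the control of the constant and of the exponential rate. We do not know whether the factor $n^\gamma$, or the logarithm in Corollary 2, can be removed.

### 1.4 Method

We first sharpen (1.1), so that starting from a very small weight $\nu$ costs only a factor of order $\nu^{-\gamma}$ (§3). It therefore suffices to replace $f$ by a function with almost the same horizontal variation and a polynomially controlled vertical gradient.

We do this level set by level set, using the Modica–Mortola inequality [MM] along a relaxed heat flow (§5). The construction shifts the time of the heat kernel slightly. A nearly sharp Li–Yau inequality for the mixed derivative $\nabla_y d_xp_t$ compensates for the shift (§4). The time derivative of the kernel is also used to control tails in [BY], by a different argument.

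## 2. Quoted results

The following facts are taken from [BKW, §§2–5]. For transverse symmetries they are in [B, BG].

**Bochner formula.** Near any point there is an adapted orthonormal frame $(X_i,Z_a)$ such that, at that point, $[X_i,X_j]=\sum_ac_{ij}^aZ_a$ with $c_{ij}^a=-\langle J_{Z_a}X_i,X_j\rangle$, and the following identity holds. For smooth $f$, put $\xi=\nabla f$, $\zeta=\nabla^Vf$, and
$$H_{ij}=X_i\xi_j-\sum_ac_{ij}^a\zeta_a,\qquad Y_{ia}=X_i\zeta_a+\frac1\nu\sum_jc_{ij}^a\xi_j .$$
Then, at that point, $H_{ij}=X_jX_if$ and
$$
\tfrac12L|df|_\nu^2-\langle df,dLf\rangle_\nu=\sum_{i,j} H_{ij}^2+\nu\sum_{i,a} Y_{ia}^2+\mathrm{Ric}_{\mathcal H}(\xi,\xi)-\frac1\nu\sum_a|J_{Z_a}\xi|^2 . \tag{2.1}
$$
Since $|H_{ij}-H_{ji}|=|\langle J_\zeta X_i,X_j\rangle|$, this gives
$$
\tfrac12L|df|_\nu^2-\langle df,dLf\rangle_\nu\ge-(K+\kappa/\nu)|\nabla f|^2+\rho|\nabla^Vf|^2 . \tag{2.2}
$$
One also has
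$$
\langle\nabla f,\nabla|\nabla^Vf|^2\rangle=\langle\nabla^Vf,\nabla^V|\nabla f|^2\rangle . \tag{2.3}
$$

**The semigroup.** The operator $L$ is essentially self-adjoint and hypoelliptic, and $P_t1=1$. The bound (1.1) holds with $\max\{K,0\}$ in place of $K$. In particular, $dP_tf$ is bounded on bounded time intervals for $f$ in the class
$$\mathcal A=\mathbb R+C_c^\infty(M).$$

**Li–Yau inequality** ([BG, Theorem 6.1], [BKW, §5]). Let $K\ge0$, $0\le f\in C_c^\infty(M)$, $f\not\equiv0$ and $U=P_tf$. Put $a_0=1+\frac32\theta$ and $a=a_0+\frac23Kt$. Then
$$
|d\log U|^2_{2\rho t/3}\le a\frac{LU}U+\frac{nK^2t}6+\frac{nKa_0}2+\frac{na_0^2}{2t}\le a\Big(\frac{LU}U+\frac{na}{2t}\Big). \tag{2.4}
$$

We use two standard consequences of these facts.

*Maximum principle.* Let $w$ be bounded and continuous on $[0,T]\times M$, with $w(0,\cdot)\le0$. Suppose that $w$ is smooth and satisfies $(\partial_t-L)w\le0$ on $\{w>0\}$. Then $w\le0$. Indeed, the $L$-diffusion $(x_s)$ does not explode, and $w(t-s,x_s)$, stopped when it first becomes nonpositive, is a bounded submartingale.

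*Approximation.* If $\phi_j\to\phi$ in $L^2$, or pointwise and boundedly, then $P_t\phi_j\to P_t\phi$ in $C^\infty_{loc}$ for $t>0$, by hypoellipticity. In particular, for $v\in T_xM$, the function $d_xp_t(x,\cdot)(v)$ belongs to $L^2$, represents the functional $\phi\mapsto dP_t\phi(v)$, and evolves under the semigroup. Moreover, $|dP_t\phi(v)|\le\int|d_xp_t(x,\cdot)(v)|\,|\phi|\,d\mu$ for bounded $\phi$.

## 3. A refinement of Baudoin's bound

Put $b=\max\{\kappa,\rho+\kappa/2\}$, so that $\gamma=\kappa/(2b)$.

**Proposition 4.** *Let $\nu_0>0$, and put*
$$\ell(t)=\int_0^te^{-2Ks}ds,\qquad \nu(t)=e^{2Kt}\big(\nu_0+2b\,\ell(t)\big).$$
*For every bounded $f\in C^1(M)$ with bounded differential,*
$$
|dP_tf|_{\nu(t)}\le e^{Kt}\Big(1+\frac{2b\,\ell(t)}{\nu_0}\Big)^{\gamma}P_t|df|_{\nu_0}.
$$

For $K\ge0$ this already improves (1.1), because $\nu(t)\ge\nu_0$ and $(1+2b\ell(t)/\nu_0)^\gamma\le e^{\kappa t/\nu_0}$.

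*Proof.* We begin with a refined Kato inequality. In the notation of (2.1), let $G=|df|_\nu$, and work at a point where $G>0$. The terms containing $c_{ij}^a$ cancel in the following sum, so
$$G\,X_iG=\sum_jH_{ij}\xi_j+\nu\sum_aY_{ia}\zeta_a .$$
Rotate the frame by a constant matrix so that $\xi$ is a multiple of $X_1$. By Cauchy–Schwarz, $(X_iG)^2\le H_{i1}^2+\nu\sum_aY_{ia}^2$. The entries of $H$ that were not used satisfy
$$
\sum_{i,j\ge2}H_{ij}^2\ge\frac14\sum_{i,j\ge2}(H_{ij}-H_{ji})^2=\frac14\|J_\zeta\|_{HS}^2-\frac12|J_\zeta X_1|^2\ge\Big(\rho-\frac\kappa2\Big)|\zeta|^2 .
$$
Here we used $|J_\zeta X_1|^2\le|\zeta|^2\sum_a|J_{Z_a}X_1|^2$. Since $(\rho-\kappa/2)_+=b-\kappa$, formula (2.1) gives
$$
G\,LG-\langle df,dLf\rangle_\nu\ge-(K+\kappa/\nu)|\xi|^2+(b-\kappa)|\zeta|^2 . \tag{3.1}
$$

Now let $f\in C_c^\infty(M)$ and $G=|dP_tf|_{\nu(t)}$. We have $\nu'=2K\nu+2b$. So, wherever $G>0$, (3.1) yields
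$$
G(\partial_t-L)G\le(K+\kappa/\nu)|\nabla P_tf|^2+(K\nu+\kappa)|\nabla^VP_tf|^2=(K+\kappa/\nu)G^2 .
$$
Apply the maximum principle to $e^{-\int_0^t(K+\kappa/\nu)}G-P_t|df|_{\nu_0}$. Since $\int_0^t\kappa/\nu=\gamma\log(1+2b\ell(t)/\nu_0)$, the claim follows for $f\in C_c^\infty(M)$.

For general $f$, completeness provides $f_j\in C_c^\infty(M)$ with $f_j\to f$ and $df_j\to df$ pointwise and boundedly. We pass to the limit. ∎

## 4. Two estimates at unit scale

Fix the parameters
$$
\alpha=1+3\theta,\qquad N=\lceil5/\gamma\rceil\ge10,\qquad\delta=\frac1N,\qquad\nu_1=\frac{\rho}{15N}.
$$
**In §§4–5 we assume that (H) holds with $K=\gamma$.** Note that $\gamma\le\theta/2$. All constants implicit in $O(\cdot)$ are absolute.

The first estimate adapts the reverse isoperimetric inequality of Bakry and Ledoux [BL], using the time-dependent weight of [BB]. The exact numerical constant will matter.

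**Lemma 5.** *If $f\in\mathcal A$, $0\le f\le1$ and $0<t\le1$, then*
$$|dP_tf|_{\rho t}\le\sqrt{\frac{\alpha}{4\pi t}} .$$

*Proof.* We may assume that $f$ takes values in a compact subset of $(0,1)$. Let $\Phi$ be the standard normal distribution function and $\varphi=\Phi'$. Put $h=\Phi^{-1}(P_tf)$ and $G=|dh|_{\rho t}^2$. Then $\partial_th=Lh-h|\nabla h|^2$. By (2.3),
$$\langle dh,d(h|\nabla h|^2)\rangle_{\rho t}=G|\nabla h|^2+h\langle\nabla h,\nabla G\rangle .$$
Hence (2.2) gives
$$
(\partial_t-L)G+2h\langle\nabla h,\nabla G\rangle\le2(K+\theta/t)|\nabla h|^2-\rho|\nabla^Vh|^2-2G|\nabla h|^2 .
$$
For $w=tG-\alpha/2$, it follows that
$$
(\partial_t-L)w+2h\langle\nabla h,\nabla w\rangle\le(1+2\theta+2Kt-2tG)|\nabla h|^2\le-2|\nabla h|^2w .
$$
We also have $(\partial_t-L)\varphi(h)=\varphi(h)|\nabla h|^2$ and $\nabla\varphi(h)=-h\varphi(h)\nabla h$. So $W=\varphi(h)w$ satisfies $(\partial_t-L)W\le-|\nabla h|^2W$.

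The function $W$ is bounded, and it is negative at $t=0$. The maximum principle gives $G\le\alpha/(2t)$. Finally, $|dP_tf|_{\rho t}=\varphi(h)\sqrt G$ and $\varphi\le(2\pi)^{-1/2}$. ∎

The second estimate comes from iterating the Li–Yau inequality. The Taylor expansion in its proof is modelled on the classical proof of Bernstein's theorem on completely monotone functions. Put
$$\beta=5Nn\alpha,\qquad B=\beta+3N^2 .$$
Call $v\in T_xM$ *admissible* if $|v_{\mathcal H}|^2+\nu_1^{-1}|v_{\mathcal V}|^2\le1$. Then $|df|_{\nu_1}(x)$ is the supremum of $df(v)$ over admissible $v$.

**Lemma 6.** *For $t\ge1/2$ and admissible $v\in T_xM$, the kernel $p=p_t(x,y)$ satisfies*
$$
\max\{|d_xp(v)|^2,\ |\nabla_yp|^2\}\le\alpha\,p\,(\partial_t+B)p, \tag{4.1}
$$
$$
|\nabla_y\,d_xp(v)|\le(1+\delta)\,\alpha\,(\partial_t+B)p . \tag{4.2}
$$

*Proof.* Let $t_0=1/(10N)$, so that $\nu_1=2\rho t_0/3$ and $\beta=n\alpha/(2t_0)$. Let $U=P_{t_0}\phi$ with $0\le\phi\in L^2$. At time $t_0$ we have $a\le\alpha$ in (2.4). By approximation,
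$$
(L+\beta)U\ge0,\qquad|dU|_{\nu_1}^2\le\alpha\,U\,(L+\beta)U . \tag{4.3}
$$
Applying this to the symmetric kernel $p$ in each variable gives (4.1).

Put $\mathcal D=\partial_t+\beta$. By (4.3) and induction, $\mathcal D^jp\ge0$ for $t>jt_0$. For a constant $\sigma>0$, put
$$S=\frac{\sqrt\alpha}2\big(\sigma^{-1/2}+\sigma^{1/2}\mathcal D\big).$$
By (4.3) and the arithmetic–geometric mean inequality, an $L^2$ solution $u$ of the heat equation that is nonnegative for $t>t_*$ satisfies $|du|_{\nu_1}\le Su$ for $t>t_*+t_0$.

Apply this to $u=\mathcal D^jp$ in the variable $x$. It shows that $u_\pm=Su\pm d_xu(v)$ are nonnegative for $t>(j+1)t_0$. These two functions are $L^2$ solutions in $(t,y)$. Hence $|\nabla_yu_\pm|\le Su_\pm$ for $t>(j+2)t_0$. Since $d_xu(v)=(u_+-u_-)/2$, we obtain
$$
|\nabla_yd_x\mathcal D^jp(v)|\le S^2\mathcal D^jp=\frac\alpha4\big(\sigma^{-1}+2\mathcal D+\sigma\mathcal D^2\big)\mathcal D^jp,\qquad t>(j+2)t_0. \tag{4.4}
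$$

Fix $t\ge1/2$. Put $R=1/4$ and $F_j(r)=e^{-\beta r}(\mathcal D^jp)_{t-r}$ for $0\le r\le R$. Then $F_j'=-F_{j+1}$. Since $(N+2)t_0<1/4$, we have $F_j\ge0$ for $j\le N+2$, and (4.4) applies to $F_j$ for $j\le N$. Taylor's formula reads
$$
F_i(0)=\sum_{j<l}\frac{R^j}{j!}F_{i+j}(R)+\int_0^R\frac{r^{l-1}}{(l-1)!}F_{i+l}(r)\,dr . \tag{4.5}
$$
Define
$$a_j=\frac{R^j}{j!}F_j(R),\qquad I_l=\int_0^R\frac{r^{l-1}}{(l-1)!}F_{l+1}(r)\,dr .$$
By positivity, (4.5) with $i=0$ and with $i=1$ gives
$$\sum_{j\le N+1}a_j\le p,\qquad I_l\le\mathcal Dp\quad(1\le l\le N+1).$$

Now apply $\nabla_yd_x(\cdot)(v)$ to (4.5) with $i=0$ and $l=N$. Use (4.4) with $\sigma=R$ in the sum and with $\sigma=r/N$ in the integral. This gives
$$
\begin{aligned}
|\nabla_yd_xp(v)|&\le\frac{\alpha}{4R}\sum_{j<N}\big(a_j+2(j+1)a_{j+1}+(j+1)(j+2)a_{j+2}\big)\\
&\qquad+\frac\alpha4\Big(\frac N{N-1}I_{N-1}+2I_N+I_{N+1}\Big)\\
&\le3\alpha N^2p+\alpha\Big(1+\frac1{4(N-1)}\Big)\mathcal Dp ,
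\end{aligned}
$$
and (4.2) follows. ∎

## 5. Removing the vertical gradient

**Proposition 7.** *If (H) holds with $K=\gamma$, then for all $f\in C_c^\infty(M)$,*
$$
|dP_1f|_{\nu_1}\le C_1\,P_1|\nabla f|,\qquad C_1=(1+O(\delta))\,\alpha\,\big(17e\,n\,\alpha^6N^{18}\big)^\gamma .
$$

*Proof.* Fix $x\in M$ and an admissible $v\in T_xM$. Spatial integrals are taken with respect to $\mu$. Set
$$
\tau=\frac\delta B,\qquad\epsilon=\frac{\delta^2}\alpha,\qquad\lambda=\frac1{\delta\epsilon\tau},\qquad r_0=\frac{\delta^4}{\alpha\lambda},\qquad\nu_0=\frac{\rho\,\delta^4\lambda r_0^2}\alpha .
$$
Then $\tau\le1/2$ and $\rho/\nu_0=\alpha^4BN^{16}\le8n\alpha^5N^{18}$. Since $b\le\alpha\rho$,
$$
C_0:=e^\gamma(1+2b/\nu_0)^\gamma\le(17e\,n\,\alpha^6N^{18})^\gamma . \tag{5.1}
$$

For $0\le s\le\tau$, put
$$q_s=e^{-Bs}p_{1-s}(x,\cdot),\qquad\hat q_s=-\partial_sq_s,\qquad k_s=d_xp_{1-s}(x,\cdot)(v).$$
Lemma 6 gives $\hat q_s\ge0$ and
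$$
|\nabla q_s|\le\sqrt{\alpha q_s\hat q_s},\qquad|k_s|\le e^\delta\sqrt{\alpha q_s\hat q_s},\qquad|\nabla k_s|\le(1+\delta)e^\delta\alpha\,\hat q_s . \tag{5.2}
$$

In Steps 1–4, let $f\in\mathcal A$ satisfy $0\le f\le1$, and let $\Omega=\{0<f<1\}$. Put
$$V(s)=\int|\nabla f|\,q_s,\qquad\bar V=\frac1\tau\int_0^\tau V(s)\,ds .$$
The function $V$ is nonincreasing, and $V(0)=P_1|\nabla f|(x)$.

**Step 1: shifting the time.** We have
$$dP_1f(v)-dP_{1-s}f(v)=\int_0^s\!\!\int k_r\,Lf\,dr=-\int_0^s\!\!\int\langle\nabla k_r,\nabla f\rangle\,dr .$$
By (5.2),
$$
|dP_1f(v)|\le|dP_{1-s}f(v)|+(1+\delta)e^\delta\alpha\,\big(V(0)-V(s)\big). \tag{5.3}
$$

**Step 2: an energy estimate.** Define
$$
u_s=\int_0^{\epsilon s}\lambda e^{-\lambda r}P_rf\,dr+e^{-\lambda\epsilon s}P_{\epsilon s}f,\qquad w_s=u_s-f .
$$
Then $0\le u_s\le1$ and $w_0=0$. An integration by parts in $r$ shows that $\partial_su_s=\epsilon(Lu_s-\lambda w_s)$. Lemma 5 gives
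$$
\|\nabla u_s\|_\infty\le\frac{\sqrt{\alpha\lambda}}2+\frac{\sqrt\alpha\,e^{-\lambda\epsilon s}}{\sqrt{4\pi\epsilon s}} . \tag{5.4}
$$

The function $w_s$ lies in the $L^2$ domain of $L$, and $w_s$, $\nabla w_s$ and $Lw_s$ are bounded. The curve $s\mapsto q_s$ is smooth in that domain. We may therefore differentiate and integrate by parts:
$$
\frac1{2\epsilon}\frac d{ds}\int w^2q=-\int(|\nabla u|^2+\lambda w^2)q-\frac1{2\epsilon}\int w^2\hat q+\int\langle\nabla f,\nabla u\rangle q-\int w\langle\nabla u,\nabla q\rangle .
$$
By (5.2) and $\alpha\epsilon=\delta^2$,
$$|w\langle\nabla u,\nabla q\rangle|\le\delta^2|\nabla u|^2q+\frac1{4\epsilon}w^2\hat q .$$
Put
$$E_s=\int\Big[(|\nabla u_s|^2+\lambda w_s^2)\,q_s+\frac1{4\epsilon}w_s^2\,\hat q_s\Big].$$
Integrating in $s$ and using $w_0=0$, we get
$$(1-\delta^2)\int_0^\tau E_s\,ds\le\int_0^\tau\|\nabla u_s\|_\infty V(s)\,ds .$$
The last term in (5.4) has integral $\sqrt\alpha/(2\epsilon\sqrt\lambda)$ over $(0,\infty)$, and $\lambda\epsilon\tau=1/\delta$. Hence
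$$
\frac1\tau\int_0^\tau\frac{2E_s}{\sqrt\lambda}\,ds\le\frac{\sqrt\alpha}{1-\delta^2}\big(\bar V+\delta V(0)\big). \tag{5.5}
$$

**Step 3: a regular replacement for $f$.** Let $s\in[\delta\tau,\tau]$, so that $\epsilon s\ge1/\lambda>r_0$. Remove the shortest times from $u_s$ by setting
$$\tilde u_s=u_s-\int_0^{r_0}\lambda e^{-\lambda r}P_rf\,dr .$$
Then $0\le\tilde u_s\le1$ and $|u_s-\tilde u_s|\le\lambda r_0\le\delta$. By Lemma 5,
$$
|\nabla(u_s-\tilde u_s)|\le\lambda\sqrt{\alpha r_0}=\delta^2\sqrt\lambda,\qquad
\sqrt{\nu_0}\,|\nabla^V\tilde u_s|\le\frac{\sqrt{\nu_0\alpha/\rho}}{r_0}=\delta^2\sqrt\lambda .
$$
Consequently
$$
|d\tilde u_s|_{\nu_0}\le|\nabla u_s|+2\delta^2\sqrt\lambda . \tag{5.6}
$$

Define $\psi\in C^1([0,1])$ by
$$\psi(0)=0,\qquad\psi'(r)=c_\delta\big(\min\{r,1-r\}-2\delta\big)_+,\qquad c_\delta=\frac4{(1-4\delta)^2}.$$
Then $\psi(1)=1$. Put $\phi_s=\psi(\tilde u_s)$. By (5.4) and (5.6), $|d\phi_s|_{\nu_0}$ is bounded by a constant independent of $f$ and $s$.

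Consider a point outside $\Omega$. There $f\in\{0,1\}$, so $\psi(f)=f$ and $\psi'(r)\le c_\delta(|r-f|-2\delta)_+$ for all $r$. Since $|\tilde u_s-f|\le|w_s|+\delta$, we get
$$
|\phi_s-f|\le\frac{c_\delta}2w_s^2,\qquad
\psi'(\tilde u_s)\le c_\delta(|w_s|-\delta)_+\le c_\delta\min\Big\{|w_s|,\frac{w_s^2}{4\delta}\Big\}.
$$
Together with (5.6), this gives the Modica–Mortola type bound
$$
|d\phi_s|_{\nu_0}\le c_\delta\Big(|w_s||\nabla u_s|+\frac\delta2\sqrt\lambda\,w_s^2\Big)\le\frac{c_\delta(1+\delta)}{2\sqrt\lambda}\big(|\nabla u_s|^2+\lambda w_s^2\big)\quad\text{outside }\Omega. \tag{5.7}
$$
By (5.2) and the arithmetic–geometric mean inequality, we also have
$$
|k_s|\,|\phi_s-f|\le\frac{c_\delta\,\delta e^\delta}{2\sqrt\lambda}\,w_s^2\Big(\lambda q_s+\frac{\hat q_s}{4\epsilon}\Big)\quad\text{outside }\Omega . \tag{5.8}
$$

**Step 4: combining the estimates.** Apply Proposition 4 to $\phi_s$ at time $1-s$. We have $\nu(1-s)\ge2b(1-s)\ge\nu_1$ and $\ell(1-s)\le1$. Hence
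$$|dP_{1-s}f(v)|\le C_0e^\delta\int|d\phi_s|_{\nu_0}\,q_s+\int|k_s|\,|\phi_s-f| .$$
By (5.7), (5.8) and $c_\delta=4+O(\delta)$,
$$
|dP_{1-s}f(v)|\le(1+O(\delta))\,C_0\,\frac{2E_s}{\sqrt\lambda}+\int_\Omega\big(C'q_s+|k_s|\big),
$$
where $C'$ is independent of $f$ and $s$.

Insert this into (5.3) and average over $s\in[\delta\tau,\tau]$. All terms on the right are nonnegative, so their integrals may be extended to $[0,\tau]$. By (5.5),
$$
|dP_1f(v)|\le(1+O(\delta))\Big[C_0\sqrt\alpha\,\big(\bar V+\delta V(0)\big)+\alpha\big(V(0)-\bar V\big)\Big]+\int_\Omega\omega ,
$$
where
$$\omega=\frac2\tau\int_0^\tau(C'q_s+|k_s|)\,ds .$$
The function $\omega$ does not depend on $f$. It is integrable, by (5.2) and $\int_0^\tau\hat q_s\,ds\le q_0$.

The quantities $\bar V$ and $V(0)-\bar V$ are nonnegative and add up to $V(0)$. Therefore
$$
|dP_1f(v)|\le(1+O(\delta))\,\alpha\,C_0\,P_1|\nabla f|(x)+\int_{\{0<f<1\}}\omega . \tag{5.9}
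$$

**Step 5: slicing.** Now let $f\in C_c^\infty(M)$ be arbitrary. Choose a smooth nondecreasing function $\chi$ with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. For $0<\eta<1$ and $|l|\le\|f\|_\infty+1$, put $f^l=\chi((f-l)/\eta)\in\mathcal A$. Integrating over this range of $l$, we have pointwise
$$
\int f^l\,dl=f+\text{const},\qquad\int|\nabla f^l|\,dl=|\nabla f|,\qquad\int\mathbf 1_{\{0<f^l<1\}}\,dl\le\eta .
$$
Apply (5.9) to $f^l$ and integrate in $l$. The error term is at most $\eta\|\omega\|_{L^1}$, which tends to $0$ with $\eta$. Taking the supremum over admissible $v$ and using (5.1) completes the proof. ∎

## 6. Proof of Theorem 1

Let $K\in\mathbb R$ and $t>0$. Put
$$T=\gamma\min\{t,1/|K|\},\qquad t'=t-T,$$
with the convention $1/0=\infty$.

Replacing $g$ by $g/T$ multiplies $L$, $K$, $\kappa$ and $\rho$ by $T$. It multiplies $|df|_\nu$ and $|\nabla f|$ by $\sqrt T$, and it leaves $\theta$ unchanged. Since $KT\le\gamma$, Proposition 7 applies to the rescaled metric and gives
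$$|dP_Tf|_{\rho T/(15N)}\le C_1P_T|\nabla f| .$$
Now apply Proposition 4, in the original metric, to $P_Tf$ with initial weight $\rho T/(15N)$. We obtain
$$
|dP_tf|_{\nu(t')}\le C_1e^{Kt'}\Big(1+\frac{30Nb\,\ell(t')}{\rho T}\Big)^\gamma P_t|\nabla f| . \tag{6.1}
$$

Let $K_-=\max\{-K,0\}$, so that $K_*=K+2\gamma K_-$. We have
$$\ell(t')\le e^{2K_-t'}\min\{t,1/|K|\}=e^{2K_-t'}T/\gamma,\qquad e^{K_*t'}\le e^\gamma e^{K_*t}.$$
So the coefficient in (6.1) is at most $C_1e^\gamma(1+30N\alpha/\gamma)^\gamma e^{K_*t}$.

To bound the vertical weight from below, substitute $s=rt'/t$ and use $t'\ge(1-\gamma)t$ and $|K|T\le\gamma$:
$$
\nu(t')\ge2b\int_0^{t'}e^{2Ks}ds\ge2b(1-\gamma)e^{-2\gamma}\int_0^te^{2Kr}dr\ge e^{-2\gamma}\,2\rho\int_0^te^{2Kr}dr .
$$
The last step uses $2b(1-\gamma)=2b-\kappa\ge2\rho$. The inequality of Theorem 1 therefore holds with the constant
$$
(1+O(\delta))\,\alpha\,\Big(17e^3\,n\,\alpha^6N^{18}\,(1+30N\alpha/\gamma)\Big)^\gamma . \tag{6.2}
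$$

Put $\Theta=\theta+\theta^{-1}\ge2$. Each of $\alpha$, $N$ and $1/\gamma$ is at most an absolute power of $\Theta$. Since $\delta\le\gamma$, we have $1+O(\delta)\le\Theta^{O(\gamma)}$. Finally, $\alpha\le\Theta^{O(\gamma)}$: if $\theta\le2$ then $\alpha\le e^{3\theta}\le e^{12\gamma}$, and otherwise $\gamma=1/2$. Hence (6.2) is at most $(n\Theta^c)^\gamma$ for an absolute constant $c$. ∎

## 7. Lower bounds and corollaries

A step-two Carnot group can be written as $\mathbb R^n\times\mathbb R^m$, with horizontal frame
$$X_i=\partial_{x_i}+\frac12\sum_a(A_ax)_i\,\partial_{z_a},$$
where the matrices $A_a$ are skew-symmetric and linearly independent. After a linear change of $z$, we may assume that $\mathrm{tr}(A_a^TA_{a'})$ equals $4$ if $a=a'$ and $0$ otherwise. Declare the fields $\partial_{z_a}$ orthonormal. The assumptions of §1.1 then hold with $K=0$, $\rho=1$ and $\theta=\|\sum_aA_a^TA_a\|$.

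The next lemma uses polynomial test functions of the kind used in [DM, E].

**Lemma 8.** *With this normalization, $C_G^2\ge1+2\theta/5$.*

*Proof.* By cutoff, (1.2) extends to polynomials. Let $v$ be a unit vector with $\sum_aA_a^TA_av=\theta v$, and put
$$f=\frac{5+\theta}2\langle v,x\rangle+\sum_a\langle A_av,x\rangle z_a .$$
Then $Lf=\theta\langle v,x\rangle$ and $L^2f=0$. Hence $\nabla P_{1/2}f(0)=(\frac52+\theta)v$. Also,
$$\nabla f=\frac{5+\theta}2v+\sum_az_aA_av+\frac12\sum_a\langle A_av,x\rangle A_ax .$$

Under the law $p_{1/2}(0,\cdot)$, we may write $x=W_1$ and $z_a=\frac12\int_0^1\langle A_aW,dW\rangle$, where $W$ is a standard Brownian motion. Time reversal gives $\mathbb E[z\mid x]=0$. The Itô isometry shows that $z$ has covariance $\frac12\mathrm{Id}$. So the second term of $\nabla f$ is centered, has second moment $\theta/2$, and is uncorrelated with the third.

The third term has mean $-\theta v/2$. Using $\mathrm{Var}\langle x,Qx\rangle\le2\|Q\|_{HS}^2$ for each component, its total variance is at most
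$$\frac12\sum_{a,a'}\langle A_av,A_{a'}v\rangle\,\mathrm{tr}(A_a^TA_{a'})=2\theta .$$
Thus $P_{1/2}|\nabla f|^2(0)\le\frac{25}4+\frac52\theta$. By Jensen's inequality,
$$C_G^2\ge\frac{(5/2+\theta)^2}{\frac52\,(5/2+\theta)}=1+\frac{2\theta}5 .\qquad∎$$

Similarly, $f=z_1$ has $|\nabla^VP_tf|=1$ and $P_t|\nabla f|(0)\le\sqrt{2t}$. So on these groups the vertical weight $2\rho t$ in Theorem 1 cannot be increased by a factor larger than $C^2$.

**Proof of Corollary 2.** H-type foliations are Yang–Mills [BGRV]. They satisfy (H) with $\kappa=m$ and $\rho=n/4$, so $\theta=4m/n$ and $\gamma\le2m/n$.

The maps $J_{Z_a}$ are anticommuting complex structures on $\mathbb R^n$. The Radon–Hurwitz theorem therefore gives $m<n$ and $m\le2\log_2n+1$. Hence $\Theta\le4+n/4\le n^3$, and
$$\log C\le2(1+3c)\,\frac{m\log n}n .$$
The right side is bounded by an absolute constant. This proves (a), and (b) follows from (a) and Lemma 8.

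For (c), taking the trace of $\sum_aA_a^TA_a$ gives $\theta\ge4/n$. Complete $(A_a)$ to an orthogonal basis of $\mathfrak{so}(n)$ with the same normalization. The sum of $A^TA$ over such a basis does not depend on the basis, and for the basis $\sqrt2(E_{ij}-E_{ji})$ it equals $2(n-1)\,\mathrm{Id}$. Thus $\theta\le2(n-1)$, with equality for the free group. Theorem 1 and Lemma 8 now give (c). ∎

**Proof of Corollary 3.** (a) By Theorem 1, the map $\nabla f\mapsto dP_tf(v)$ is a well-defined linear functional of norm at most $Ce^{K_*t}|v|$ on a subspace of $L^1(p_t(x,\cdot)\mu;\mathcal H)$. Extend it by Hahn–Banach, and represent the extension by a bounded section $Y$.

(b) This is the usual semigroup interpolation, as in [BBBC]. For $F=f^2+\eta$ with $\eta>0$,
$$P_t(F\log F)-P_tF\log P_tF=\int_0^tP_{t-s}\frac{|\nabla P_sF|^2}{P_sF}\,ds .$$
By Theorem 1 and Cauchy–Schwarz,
$$\frac{|\nabla P_sF|^2}{P_sF}\le C^2e^{2K_*s}P_s\frac{|\nabla F|^2}F\le4C^2e^{2K_*s}P_s|\nabla f|^2 .$$
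Integrate in $s$ and let $\eta\to0$.

(c) When $K<0$, the manifold is compact by the Bonnet–Myers theorem of [BG, BKW]. So $P_t$ converges to integration against $\bar\mu$. For $\theta<2$ we have $K_*=K(2-\theta)/(2+\theta)$. Let $t\to\infty$ in (b). ∎
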